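% Claude. Autonomous unpublished manuscript
\input amstex
\magnification=\magstep1
\baselineskip=13pt
\documentstyle{amsppt}
\vsize=8.7truein \CenteredTagsOnSplits \NoRunningHeads
\def\per{\operatorname{per}}
\def\PER{\operatorname{PER}}

\topmatter
\title Permanents of diagonally dominant matrices and tensors: a short proof of Barvinok's theorem \endtitle
\keywords permanent, tensor, diagonal dominance, complex zero, Asano contraction \endkeywords
\abstract Barvinok proved that a strictly diagonally dominant complex $n \times \ldots \times n$ tensor has a non-zero permanent. He deduced that, when the dimension and the margin of dominance are fixed, the permanent can be approximated with relative error $\epsilon$ in $n^{O(\ln n - \ln \epsilon)}$ time. We give a short self-contained proof. The non-vanishing is obtained by induction on $n$, from one substitution and the formula for the product of the roots of a polynomial.
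\endabstract
\subjclass 15A15, 15A69, 05C65, 68W25 \endsubjclass
\endtopmatter

\document

\head 1. Introduction and main results \endhead

This paper concerns an instance of the interpolation method \cite{Ba16} for approximating partition functions. The method has two parts:
\smallskip
a) finding a complex domain on which the function never vanishes

and

b) truncating the Taylor series of its logarithm.
\smallskip
Barvinok \cite{Ba19} carried this out for permanents of diagonally dominant matrices and tensors, where nearly all of the difficulty lies in part a). Our contribution is a simpler proof of part a). The four theorems below are those of \cite{Ba19}, with the same numbers and in the same generality. We state them for matrices first.

\subhead (1.1) Permanents \endsubhead
For a complex $n \times n$ matrix $A=\left(a_{ij}\right)$, we write
$$\per A=\sum_{\sigma \in S_n} \prod_{i=1}^n a_{i \sigma(i)} \quad \text{and} \quad r_i(A)=\sum_{j=1}^n \left| a_{ij} \right|,$$
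where $S_n$ is the symmetric group. The identity matrix is denoted by $I$.

\proclaim{(1.2) Theorem} If $r_i(A)<1$ for all $i$, then $\per(I+A) \ne 0$.
\endproclaim

As reported in \cite{Ba19}, this statement goes back to a closing remark in Brenner's paper \cite{Br59} on inequalities between minors of diagonally dominant matrices. It also follows from recent work of Mann \cite{Ma26}, who expands the logarithm of the permanent over closed walks, using Viennot's heaps of pieces and loop erasure.

The matrices in Theorem 1.2 form a convex set. On this set, $\ln \per(I+A)$ will mean the unique continuous branch that vanishes at $A=0$. In all ``$O$'' estimates, $n$ is to be read as $2$ when $n=1$.

\proclaim{(1.3) Theorem} For all $0<\lambda<1$, $n \geq 1$ and $0<\epsilon<1$, one can construct in $n^{O_{\lambda}(\ln n-\ln \epsilon)}$ time a polynomial $p$ of degree $O_{\lambda}(\ln n-\ln \epsilon)$ in $n^2$ variables such that
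$$\left| \ln \per(I+A)-p(A) \right| \ \leq \ \epsilon$$
for every complex $n \times n$ matrix $A$ with $\max_i r_i(A)<\lambda$.
\endproclaim

If randomization is allowed, the algorithm of \cite{Ma26} approximates these permanents in $O_{\lambda}(n^2 \epsilon^{-2})$ time. That paper treats matrices only.

\subhead (1.4) Multidimensional permanents \endsubhead
Fix $d \geq 2$. A {\it tensor of size $n$} is an array $A=\left(a_{i j_2 \ldots j_d}\right)$ of complex numbers with $d$ indices, each running from $1$ to $n$. We write
$$\PER A=\sum_{\sigma_2, \ldots, \sigma_d \in S_n} \prod_{i=1}^n a_{i \sigma_2(i) \ldots \sigma_d(i)} \quad \text{and} \quad r_i(A)=\sum_{j_2, \ldots, j_d} \left| a_{i j_2 \ldots j_d} \right|.$$
The entries with first index $i$ form the $i$-th {\it row}. Now $I$ stands for the tensor whose entry is $1$ when all $d$ indices coincide and $0$ otherwise. The main theorem is the following.

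\proclaim{(1.5) Theorem} If $A$ is a tensor with $r_i(A)<1$ for all $i$, then
$$\PER(I+A) \ne 0.$$
\endproclaim

With the branch of the logarithm chosen as for matrices, it has the following consequence.

\proclaim{(1.6) Theorem} For all $d \geq 2$, $0<\lambda<1$, $n \geq 1$ and $0<\epsilon<1$, one can construct in $n^{O_{d,\lambda}(\ln n-\ln \epsilon)}$ time a polynomial $p$ of degree $O_{\lambda}(\ln n-\ln \epsilon)$ in $n^d$ variables such that
$$\left| \ln \PER(I+A)-p(A) \right| \ \leq \ \epsilon$$
for every $d$-dimensional tensor $A$ of size $n$ with $\max_i r_i(A)<\lambda$.
\endproclaim

The only earlier proof of Theorem 1.5 that we know is the one in \cite{Ba19}. It normalizes the diagonal and then applies an extremal lemma to each row in turn, until every row of $A$ has at most one non-zero entry. After a further reduction, the remaining entries define a $2$-regular hypergraph. This hypergraph is split into connected components, and each component is shown to have exactly two perfect matchings.

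Our proof needs none of these steps. We expand the permanent along the last row and show that no cofactor is larger in absolute value than the diagonal one. To compare a given cofactor with the diagonal one, we build a tensor $A_z$ of size $n-1$ that satisfies the hypothesis whenever $|z| \leq 1$. The two cofactors are the top and the constant coefficients of the polynomial $z \longmapsto \PER(I+A_z)$, which by induction has no zeros in the unit disc.

The ingredients have precedents. Dominance of the diagonal cofactor is classical for determinants, see \cite{Os52} and \cite{Br59}, and in view of Brenner's remark we claim no novelty for the cofactor inequality when $d=2$. Merging two columns is the operation behind the contraction of permanents in \cite{BG77}. Discarding the middle coefficients of a zero-free polynomial is the idea of the Asano contraction \cite{As70}. What appears to be new is to merge in all $d-1$ directions at once, with one parameter $z$, so that the theorem itself serves as the induction hypothesis.

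\subhead (1.7) Perfect matchings in hypergraphs \endsubhead
We recall the application given in \cite{Ba19}. Let $B$ be the $0$-$1$ tensor of a $d$-partite hypergraph with $n$ vertices in each part, numbered so that the diagonal is a perfect matching $M_0$. For $\mu>0$ we have
$$\PER\left(I+\mu^2(B-I)\right)=\sum_M \mu^{|M \triangle M_0|},$$
where $M$ ranges over the perfect matchings and $\triangle$ is the symmetric difference. If the vertices of the first part have degree at most $\Delta$, then $r_i(B-I) \leq \Delta-1$. Thus Theorem 1.6 approximates this sum as long as $\mu^2(\Delta-1)$ stays below a fixed $\lambda<1$.

Section 2 contains the proofs of non-vanishing. Section 3 derives the approximation theorems by the standard argument, which is included for completeness.

\head 2. Proofs of Theorems 1.2 and 1.5 \endhead

We need one familiar fact.

\proclaim{(2.1) Lemma} If $c_0+c_1 z+\ldots+c_m z^m \ne 0$ for all complex $z$ with $|z| \leq 1$, then $c_0 \ne 0$ and $|c_m| \leq |c_0|$.
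\endproclaim
\demo{Proof} Taking $z=0$ gives $c_0 \ne 0$. If $m \geq 1$ and $c_m \ne 0$, then $|c_0/c_m|$ is the product of the absolute values of the roots, and each of these exceeds $1$. The other cases are trivial.
\hfill \qed
\enddemo

Theorem 1.2 is the case $d=2$ of Theorem 1.5. We prove it separately only to show the idea; Sections 2.3 and 2.4 do not depend on it.

\subhead (2.2) Proof of Theorem 1.2 \endsubhead
We use induction on $n$, the case $n=1$ being clear. For $n \geq 2$, let $P_j$ be the permanent of $I+A$ with row $n$ and column $j$ removed, so that
$$\per(I+A)=P_n+\sum_{j=1}^n a_{nj} P_j.$$
Take $j<n$ and $|z| \leq 1$. In $I+A$, add $z$ times column $n$ to column $j$, and then remove the last row and column. The result is a matrix $I+A_z$ with $r_i(A_z) \leq r_i(A)<1$. Its permanent equals $P_n+zP_j$ and is non-zero by induction. By Lemma 2.1, $P_n \ne 0$ and $|P_j| \leq |P_n|$. Therefore $|\per(I+A)| \geq \left(1-r_n(A)\right)|P_n|>0$.
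\hfill \qed

\subhead (2.3) The permanent as a coefficient \endsubhead
We introduce variables $x_{kj}$ for $2 \leq k \leq d$ and $1 \leq j \leq n$, and let $X_n$ be the product of all of them. The {\it row polynomials} of $I+A$ are
$$L_i=x_{2i} \cdots x_{di}+\sum_{j_2, \ldots, j_d} a_{i j_2 \ldots j_d}\, x_{2j_2} \cdots x_{dj_d} \quad \text{for} \quad i=1, \ldots, n. \tag2.3.1$$
By the definition of the permanent, $\PER(I+A)$ is the coefficient of $X_n$ in $L_1 \cdots L_n$. Let the {\it cofactor} $P_{j_2 \ldots j_d}$ be the coefficient of $X_n/\left(x_{2j_2} \cdots x_{dj_d}\right)$ in $L_1 \cdots L_{n-1}$. Multiplying by $L_n$, we get
$$\PER(I+A)=P_{n \ldots n}+\sum_{j_2, \ldots, j_d} a_{n j_2 \ldots j_d} P_{j_2 \ldots j_d}. \tag2.3.2$$

\subhead (2.4) Proof of Theorem 1.5 \endsubhead
We use induction on $n$. For $n=1$ the permanent is $1+a_{1 \ldots 1} \ne 0$. Let $n \geq 2$, fix $j_2, \ldots, j_d$ and put $K=\{k:\ j_k \ne n\}$. In $L_1, \ldots, L_{n-1}$, substitute
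$$x_{kn} \longmapsto \cases z\, x_{k j_k} &\text{if\ } k \in K, \\ 0 &\text{if\ } k \notin K. \endcases$$
Since $i<n$, the first term of (2.3.1) does not change. Every other term either disappears or becomes a term of the same shape, free of $x_{2n}, \ldots, x_{dn}$, with its coefficient multiplied by one of $1, z, z^2, \ldots$. So we obtain the row polynomials of a tensor $I+A_z$ of size $n-1$. For $|z| \leq 1$ the triangle inequality gives $r_i(A_z) \leq r_i(A)<1$, and hence by induction
$$\PER(I+A_z) \ne 0 \quad \text{for} \quad |z| \leq 1. \tag2.4.1$$

This permanent is the coefficient of $X_{n-1}$ in $L_1 \cdots L_{n-1}$ after the substitution. The monomials that contribute to it are obtained from $X_{n-1}$ by choosing a set $J \subset K$ and replacing $x_{kj_k}$ with $x_{kn}$ for each $k \in J$. Such a monomial turns into $z^{|J|} X_{n-1}$. The choice $J=\emptyset$ gives the monomial $X_n/\left(x_{2n} \cdots x_{dn}\right)$, and the choice $J=K$ gives $X_n/\left(x_{2j_2} \cdots x_{dj_d}\right)$. Thus
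$$\PER(I+A_z)=\sum_{m=0}^{|K|} c_m z^m, \quad \text{where} \quad c_0=P_{n \ldots n} \quad \text{and} \quad c_{|K|}=P_{j_2 \ldots j_d}.$$
By (2.4.1) and Lemma 2.1, we have $P_{n \ldots n} \ne 0$ and $\left|P_{j_2 \ldots j_d}\right| \leq \left|P_{n \ldots n}\right|$. As $j_2, \ldots, j_d$ were arbitrary, (2.3.2) yields
$$\left| \PER(I+A) \right| \ \geq \ \left(1-r_n(A)\right) \left| P_{n \ldots n} \right| \ > \ 0.$$
\hfill \qed

\head 3. Proofs of Theorems 1.3 and 1.6 \endhead

Theorem 1.3 is the case $d=2$ of Theorem 1.6. The argument below is that of Section 2.2 of \cite{Ba16} and Section 3 of \cite{Ba19}, written in terms of power sums.

\subhead (3.1) Proof of Theorem 1.6 \endsubhead
Let $\max_i r_i(A)<\lambda$. For $S \subset \{1, \ldots, n\}$, let $A[S]$ be the subtensor with all indices in $S$. Grouping the terms of $\PER(I+zA)$ by the set $S$ of rows that contribute an entry of $zA$ rather than of $I$, we get
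$$g(z)=\PER(I+zA)=1+\sum_{k \geq 1} g_k z^k, \quad \text{where} \quad g_k=\sum_{|S|=k} \PER A[S].$$
Since $g(0)=1$ and $\deg g \leq n$, we can write $g(z)=\prod_{i=1}^n \left(1-\alpha_i z\right)$, where some $\alpha_i$ may be $0$. Theorem 1.5 applied to $zA$ shows that $g(z) \ne 0$ for $|z| \leq 1/\lambda$, so $|\alpha_i|<\lambda$ for all $i$.

Put $s_k=\alpha_1^k+\ldots+\alpha_n^k$. Following the logarithm along the segment from $0$ to $A$, we obtain
$$\ln \PER(I+A)=\sum_{i=1}^n \ln\left(1-\alpha_i\right)=-\sum_{k=1}^{\infty} {s_k \over k}.$$
We define
$$p(A)=-\sum_{k=1}^m {s_k \over k}, \quad \text{where} \quad m=\left\lceil {\ln n-\ln \epsilon-\ln(1-\lambda) \over -\ln \lambda} \right\rceil=O_{\lambda}(\ln n-\ln \epsilon).$$
Since $|s_k| \leq n \lambda^k$, we have
$$\left| \ln \PER(I+A)-p(A) \right| \ \leq \ {n \lambda^{m+1} \over 1-\lambda} \ \leq \ \epsilon.$$

It remains to construct $p$ as a polynomial. Comparing coefficients in $z g'(z)=-g(z) \sum_{k \geq 1} s_k z^k$ gives Newton's identities
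$$s_k=-k g_k-\sum_{j=1}^{k-1} g_j s_{k-j}. \tag3.1.1$$
Each $g_k$ is a form of degree $k$ with integer coefficients in the $n^d$ entries of $A$. By (3.1.1) so is each $s_k$, and hence $\deg p \leq m$. A form of degree $k$ in $n^d$ variables has at most $n^{dk}$ monomials, and those of $g_k$ can be listed directly from its definition. Therefore (3.1.1) produces $s_1, \ldots, s_m$, and with them $p$, in $n^{O(dm)}=n^{O_{d,\lambda}(\ln n-\ln \epsilon)}$ time.
\hfill \qed

\Refs
\widestnumber\key{AAAAA}

\ref\key{As70}
\by T. Asano
\paper Theorems on the partition functions of the Heisenberg ferromagnets
\jour Journal of the Physical Society of Japan
\vol 29
\yr 1970
\pages 350--359
\endref

\ref\key{Ba16}
\by A. Barvinok
\book Combinatorics and Complexity of Partition Functions
\bookinfo Algorithms and Combinatorics, 30
\publ Springer
\publaddr Cham
\yr 2016
\endref

\ref\key{Ba19}
\by A. Barvinok
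\paper Computing permanents of complex diagonally dominant matrices and tensors
\jour Israel Journal of Mathematics
\vol 232
\yr 2019
\pages 931--945
\finalinfo {\tt arXiv:1801.04191}
\endref

\ref\key{Br59}
\by J.L. Brenner
\paper Relations among the minors of a matrix with dominant principal diagonal
\jour Duke Mathematical Journal
\vol 26
\yr 1959
\pages 563--567
\endref

\ref\key{BG77}
\by R.A. Brualdi and P.M. Gibson
\paper Convex polyhedra of doubly stochastic matrices. I. Applications of the permanent function
\jour Journal of Combinatorial Theory, Series A
\vol 22
\yr 1977
\pages 194--230
\endref

\ref\key{Ma26}
\by R.L. Mann
\paper Fast algorithms for permanents of permutationally-dominant matrices
\paperinfo preprint {\tt arXiv:2611.33485}
\yr 2026
\endref

\ref\key{Os52}
\by A.M. Ostrowski
\paper Note on bounds for determinants with dominant principal diagonal
\jour Proceedings of the American Mathematical Society
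\vol 3
\yr 1952
\pages 26--30
\endref

\endRefs
\enddocument
\end
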